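# Almost-Polynomial NP-Hardness of Commitment Against a Limited-Lookahead Opponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kroer and Sandholm proved that an optimal commitment cannot be approximated better than 7/8, unless P = NP, against a perfectly informed opponent who has lookahead 1 and breaks ties favorably. In the same setting we prove that it is NP-hard to distinguish value 1 from value $N^{-c/\log\log N}$, where $N$ is the size of the game tree. Known NP-hardness results for Label Cover yield only a polylogarithmic gap. Our proof constructs a two-prover, multi-round proof system in which the provers repeatedly exchange roles. We also give a $2N^{1/3}$-approximation for this setting. For all other choices of lookahead, information-set size and tie-breaking rule that are not polynomially solvable, we show that the best ratio is $N^{1-o(1)}$ or that no finite ratio is achievable.

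## 1. The model

We use the model of Kroer and Sandholm [KS]. A *leader* and a *follower* play an extensive-form game with chance moves and perfect recall. The tree is given explicitly, has $N$ nodes, and has rational data. The leader receives $u(z)\ge 0$ at leaf $z$. The follower has a lookahead $k\ge1$ and an evaluation function $h$ on nodes. Each of her information sets consists of at most $b$ nodes, all at the same depth.

The leader commits to a behavioral strategy. The *weight* of a node is the product of the chance and leader probabilities on the path to it. The *score* of action $a$ at a follower information set $I$ is

$$\max\ \sum_{s\in I}\operatorname{weight}(s)\cdot \mathbb E\big[h(\text{node reached } k \text{ moves after } s\text{, starting with } a)\big].$$

The maximum is over the follower's hypothetical continuation strategies. If a leaf is reached in fewer than $k$ moves, $h$ is evaluated there. At each information set the follower plays an action of maximum score. She breaks ties in one of three ways:

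- *favorably*, maximizing the leader's expected payoff;
- *adversarially*, minimizing it;
- *statically*, by a fixed order.

The *value* of a commitment is the resulting expected payoff of the leader, and OPT is the supremum of the values. An $\alpha$-approximation returns a commitment of value at least $\mathrm{OPT}/\alpha$. The value of a given commitment can be computed in polynomial time by backward induction over the follower's information sets. Hence hardness of estimating OPT implies hardness of approximation. Logarithms are to base 2.

## 2. Previous and new results

### Previous results

For $k=b=1$, [KS] give polynomial-time algorithms under static and adversarial tie-breaking. Their Theorem 1 shows that under favorable tie-breaking no ratio below $8/7$ is achievable unless P = NP. Their Theorems 2 and 3 prove NP-hardness of exact optimization for $k\ge2$ and for $b\ge 6$. The follow-up [KFS] gives integer programs. We know of no stronger approximation bound stated for this model.

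More can be deduced from other work. When $h\equiv0$ and ties are favorable, the players in effect share one payoff. Optimizing such games is NP-hard [CH], and Celli and Gatti [CG] obtain hardness $(8/7)^j$ for team best responses at fixed depth $3j$. Moreover, every Label Cover instance is a game of this kind, by Lemma 5 below. The appropriate benchmark is therefore the hardness of Label Cover:

| Assumption | Ratio excluded via Label Cover | Ratio excluded here |
|---|---|---|
| P ≠ NP | $(\log N)^C$ for every $C$ [MR, DS] | $N^{c/\log\log N}$ |
| NP ⊄ SUBEXP | $N^{c/\log\log N}$ ([Raz]; see [DHK, §1]) | $N^{c/\log\log\log N}$ |

Here $\mathrm{SUBEXP}=\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$. Quasi-polynomial reductions exclude $2^{\log^{1-\varepsilon}N}$ [Raz], which our NP-hardness bound also exceeds. Exponential-time hypotheses give more for Label Cover [Din], and we claim no improvement under ETH or Gap-ETH.

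### New results

**Theorem 1 (main theorem).** There is a constant $c>0$ such that the following hold for games with $k=b=1$, favorable tie-breaking, and leader payoffs in $\{0,1\}$.

(a) It is NP-hard, under deterministic polynomial-time reductions, to distinguish $\mathrm{OPT}=1$ from $\mathrm{OPT}\le N^{-c/\log\log N}$.

(b) Unless NP ⊆ SUBEXP, no polynomial-time algorithm distinguishes $\mathrm{OPT}=1$ from $\mathrm{OPT}\le N^{-c/\log\log\log N}$.

**Theorem 2.** For $k=b=1$ and favorable tie-breaking, there is a deterministic polynomial-time $2N^{1/3}$-approximation.

The proofs show that both theorems also hold for optimal joint strategies in two-player common-payoff games with perfect recall and nonnegative payoffs.

**Theorem 3.** Fix $(k,b)\ne(1,1)$ and a tie-breaking rule.

(a) For every $\varepsilon>0$, there is no polynomial-time $N^{1-\varepsilon}$-approximation unless P = NP.

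(b) Suppose that $k=1$ or $(k,b)=(2,1)$, and that ties are static or favorable. Then there is a polynomial-time $2N$-approximation.

(c) In every case not covered by (b), it is NP-hard to distinguish $\mathrm{OPT}\ge1/2$ from $\mathrm{OPT}=0$, even with leader payoffs in $\{0,1\}$.

### Sources of the ideas

Theorem 1 uses the recursive degree reduction of Dinur, Fischer, Kindler, Raz and Safra [DFKRS], and the sum-check protocol [LFKN]. Errors are kept additive by the "distributional soundness" idea of Dinur, Harsha and Kindler [DHK].

The constructions of [DFKRS, DHK] add provers at each level of recursion, whereas our game has only two players. Our main observation is that two provers with perfect recall can serve all levels by alternating. The question at level $i$ may reveal the questions at levels up to $i-2$, provided it hides the point queried at level $i-1$. A related exchange of roles appears in one-round composition [MR, DH], where it costs an exponential increase in the alphabet.

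## 3. Proof of Theorem 1

We prove the following trade-off and choose $q$ in §3.7.

**Proposition 4.** There are constants $C,\kappa>0$ with the following property. Let $n$ be sufficiently large, $L=\lceil\log\log n\rceil$, and $B=\lceil n^{1/L}\rceil$. Given an $n$-vertex graph and a prime $q\ge B^8$, one can construct in time $q^{O(L)}$ a game as in Theorem 1, with $h\equiv 0$ and $q\le N\le q^{CL}$, such that:

- if the graph is 3-colorable, then $\mathrm{OPT}=1$;
- otherwise, $\mathrm{OPT}\le q^{-\kappa/5}$.

Throughout, $\mathbb F=\mathbb F_q$ and "degree" means total degree. We repeatedly use the Schwartz–Zippel bound: a nonzero polynomial of degree $d$ vanishes on at most a $d/q$ fraction of $\mathbb F^m$.

### 3.1 Protocols as games

In a *protocol*, a verifier draws a uniform seed $\omega$ from a finite set $\Omega$. The seed determines a fixed-length sequence of questions for each of two provers, numbered 0 and 1. A prover sees only its own questions and must answer each before seeing the next. The verifier accepts or rejects as a function of $\omega$ and all answers. The protocol's *value* is the maximum acceptance probability, which is attained by deterministic provers.

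**Lemma 5.** A protocol with $r$ questions in total and $A$ possible complete answer sequences yields a game as in Theorem 1, with $h\equiv0$ and at most $(2r+2)|\Omega|A$ nodes, whose OPT equals the protocol's value.

*Proof.* The game has three phases.

1. Chance draws prover 0's questions one at a time, each conditioned on the previous ones. The follower answers each and observes the entire history.
2. Chance draws prover 1's questions one at a time, each conditioned on all questions drawn so far. The leader answers each and observes only his own questions and answers.
3. Chance draws $\omega$ conditioned on all questions. The leader receives 1 if the verifier accepts, and 0 otherwise.

Both players have perfect recall, and the follower's information sets are singletons. Questions do not depend on answers, so $\omega$ is uniform under any strategies. Each player sees exactly what the corresponding prover sees. Since $h\equiv0$, all follower actions tie, and she maximizes the acceptance probability. Finally, a node of a given depth is determined by a seed and a complete answer sequence, which gives the size bound. ∎

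The tree and its probabilities can be computed by enumerating seeds and answers.

### 3.2 Low-degree testing

We use the line–point test, first analyzed in the low-agreement regime by Arora and Sudan [AS].

**Fact 6** ([HKSS, Theorem 1.5]). There is a constant $\kappa\in(0,1]$ such that the following holds whenever $\varepsilon>\varepsilon_0>(d/q)^\kappa$. Let $f:\mathbb F^m\to\mathbb F$, and assign a polynomial of degree at most $d$ to each line. Suppose that, at a random point of a random line, the line's polynomial agrees with $f$ with probability at least $\varepsilon$. Then some $m$-variate polynomial of degree at most $d$ agrees with $f$ on at least an $\varepsilon-\varepsilon_0$ fraction of $\mathbb F^m$.

Put $\delta=q^{-\kappa/4}$, so that $\delta\ge q^{-1/4}$. Let $\mathcal L(f,d)$ be the list, in a fixed order, of polynomials of degree at most $d$ that agree with $f$ on at least a $\delta/2$ fraction of points. Call $x$ *covered* if $Q(x)=f(x)$ for some $Q\in\mathcal L(f,d)$. The next lemma is the standard list-decoding form of the test.

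**Lemma 7.** Let $q$ be large, $m\ge2$, and $1\le d\le q^{1/4}$. Then $|\mathcal L(f,d)|\le4/\delta\le 4q^{1/4}$. Moreover, for any family of univariate polynomials $g_{w,y}$ of degree at most $d$,

$$\Pr\big[g_{w,y}(t)=f(w+ty)\text{ and }w+ty\text{ is not covered}\big]\le2\delta,$$

where $w\in\mathbb F^m$, $y\in\mathbb F^m\setminus\{0\}$ and $t\in\mathbb F$ are independent and uniform.

*Proof.* Let $X$ count the list members that agree with $f$ at a random point. Then $\mathbb EX\ge|\mathcal L|\delta/2$. Since $d/q\le\delta^2/8$,

$$(\mathbb EX)^2\le\mathbb E[X^2]\le\mathbb EX+|\mathcal L|^2d/q\le\mathbb EX+\tfrac12(\mathbb EX)^2.$$

Hence $\mathbb EX\le2$ and $|\mathcal L|\le4/\delta$.

Define $f'(x)=x_1^{d+1}$ on covered points and $f'(x)=f(x)$ elsewhere. Let $Q$ have degree at most $d$. The covered points where $Q=f'$ have density at most $(d+1)/q$. The uncovered points where $Q=f'$ have density 0 if $Q\in\mathcal L$, and less than $\delta/2$ otherwise. So $Q$ agrees with $f'$ on less than a $\delta$ fraction of points.

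By Fact 6 with $\varepsilon_0=\delta$ and $\varepsilon=2\delta$, even the best polynomial on each line has average agreement less than $2\delta$ with $f'$. The event in the lemma implies $g_{w,y}(t)=f'(w+ty)$, so its probability is at most $2\delta$. ∎

### 3.3 The initial test and the parameters

We begin with a standard arithmetization using vanishing certificates, as in [BS]. Let $\Gamma=\{0,\dots,B-1\}\subset\mathbb F$. After adding isolated vertices, identify the vertex set with $\Gamma^L$. Let $E(X,Y)$ be the polynomial of individual degrees less than $B$ that equals the edge indicator on $\Gamma^{L}\times\Gamma^L$. Put

$$V(T)=\prod_{a\in\Gamma}(T-a),\qquad \psi(T)=(T^2-1)(T^2-4).$$

For a polynomial $P(T,X,Y)$ in $m_0=2L+1$ variables, write $\chi(X)=P(0,X,0)$ and $A_j=P(j,X,Y)$. Consider the identities

$$\chi(X)^3-\chi(X)=\sum_{j=1}^L V(X_j)A_j,$$

$$E(X,Y)\,\psi\big(\chi(X)-\chi(Y)\big)=\sum_{j=1}^L\big(V(X_j)A_{L+j}+V(Y_j)A_{2L+j}\big).$$

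For $\rho\in\mathbb F^{2L}$, *test $\rho$* checks both identities at $(X,Y)=\rho$. It uses the values of $P$ at $K_0=3L+2$ points $z_{0,1},\dots,z_{0,K_0}$, which depend only on $\rho$.

**Lemma 8.** If the graph is 3-colorable, some polynomial $P_0$ of degree at most $d_0=9LB$ passes every test. Otherwise, every polynomial of degree at most $e$ passes at most a $(4e+2LB)/q$ fraction of the tests.

*Proof.* Extend a proper coloring by $\{-1,0,1\}$ to a polynomial $\chi$ of individual degrees less than $B$. Both left-hand sides then have degree at most $6LB$ and vanish on $\Gamma^{2L}$. Divide the first by the $V(X_j)$, and the second by the $V(X_j)$ and $V(Y_j)$. The remainders have individual degrees less than $B$ and vanish on the grid, so they are zero. The quotients give polynomials $A_j$ of degree at most $6LB$. Interpolating over $T=0,\dots,3L$ gives $P_0$.

Conversely, if both identities hold as polynomials, their restriction to the grid shows that $\chi$ is a proper 3-coloring, because $\psi(0)\neq0$. So for a graph that is not 3-colorable, one identity fails. Both have degree at most $4e+2LB$, and Schwartz–Zippel applies. ∎

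Set $K_i=K_0+i$ and $K=K_L=4L+2$. For $0\le i<L$, define

$$m_{i+1}=4,\qquad D_i=\lfloor\sqrt{Kd_i}\rfloor+1,\qquad d_{i+1}=4(D_i-1),\qquad \varphi_i(s,t)=(s,s^{D_i},t,t^{D_i}).$$

Since $D_i^2>Kd_i$, writing each exponent with two digits in base $D_i$ gives the following property.

> **(R)** Every bivariate polynomial of degree at most $Kd_i$ equals $P\circ\varphi_i$ for a canonically chosen four-variate polynomial $P$ of degree at most $d_{i+1}$.

From $d_{i+1}\le\sqrt{16Kd_i}$, induction gives $d_i\le16K\,d_0^{2^{-i}}$. As $d_0\le n$ and $2^L\ge\log n$, we get $d_L\le32K$. Put $\mu=4\lceil\log(d_L+1)\rceil=O(\log L)$.

The soundness proof uses the degree bounds $e_L=d_L$ and $e_i=D_ie_{i+1}$. Since $D_i\le d_{i+1}$,

$$e_i\le e_0\le32K(16K)^Ld_0=2^{O(L\log L)}B.$$

We have $\log B\ge(\log n)/L$, which is much larger than $L\log L$. So for large $n$,

$$\max\{Ke_0,\ 2LB,\ K+\mu(\mu+2)\}\le B^2\le q^{1/4}.\tag{1}$$

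### 3.4 The protocol

The protocol carries a list of claimed evaluations through $L$ levels. Each level restricts the current polynomial to a random surface, re-encodes it with lower degree, and adds one claim. A sum-check then verifies all claims together.

**The seed.** All draws are uniform and independent. Draw $\rho\in\mathbb F^{2L}$, which fixes the points $z_{0,j}$. For $i=0,\dots,L-1$, draw

$$v_i\in\mathbb F^{m_i},\quad y_i\in\mathbb F^{m_i}\setminus\{0\},\quad s_i\in\mathbb F\setminus\{1,\dots,K_i\},\quad t_i\in\mathbb F.$$

Let $\gamma_i$ be the curve of degree less than $K_i$ with $\gamma_i(j)=z_{i,j}$ for $1\le j\le K_i$. Define

$$S_i(s,t)=\gamma_i(s)+v_i\prod_{j=1}^{K_i}(s-j)+ty_i,\qquad x_i=S_i(s_i,t_i).$$

The map $S_i$ has degree at most $K$, and $S_i(j,0)=z_{i,j}$. The points for the next level are

$$z_{i+1,j}=\varphi_i(j,0)\quad(1\le j\le K_i),\qquad z_{i+1,K_i+1}=\varphi_i(s_i,t_i).$$

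Finally, draw $\xi\in\mathbb F$, $\zeta\in\mathbb F^\mu$, $y_L\in\mathbb F^\mu\setminus\{0\}$ and $t_L\in\mathbb F$. Put $x_L=\zeta+t_Ly_L$.

We name the following prefixes of the seed, for $0\le i<L$:

$$H_0=\varnothing,\qquad G_0=\rho,\qquad H_{i+1}=(G_i,v_i,y_i),\qquad G_{i+1}=(H_{i+1},s_i,t_i).$$

Thus $G_i$ determines the points $z_{i,j}$, the prefix $H_{i+1}$ determines $S_i$, and $G_{i+1}$ determines $x_i$.

**The questions.** For $i=0,\dots,L$, prover $i\bmod2$ receives $(H_i,x_i)$ and answers $a_i\in\mathbb F$. Then prover $(L+1)\bmod 2$, the *closing prover*, continues as follows.

1. It receives $G_L$ and answers $c_1,\dots,c_{K_0}\in\mathbb F$.
2. It receives $\xi$ and answers $p_1$. For $\ell=2,\dots,\mu$, it receives $\zeta_{\ell-1}$ and answers $p_\ell$. Each $p_\ell$ is a univariate polynomial of degree at most 2.
3. It receives $(\zeta_\mu,y_L)$ and answers a univariate polynomial $g$ of degree at most $\mu$.

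**The decision.** Put $c_{K_i+1}=a_i$ for $0\le i<L$. Index the four-variate monomials of degree at most $d_L$ as $M_\nu$, using distinct indices $\nu\in\{0,1\}^\mu$, and put $M_\nu=0$ for unused indices. For a $\mu$-variate polynomial $W$, define

$$Q_W=\sum_{\nu\in\{0,1\}^\mu}W(\nu)M_\nu.$$

Let $\Lambda$ be the multilinear polynomial with $\Lambda(\nu)=\sum_{j=1}^K\xi^jM_\nu(z_{L,j})$ on $\{0,1\}^\mu$. Then

$$\sum_{\nu\in\{0,1\}^\mu}\Lambda(\nu)W(\nu)=\sum_{j=1}^K\xi^jQ_W(z_{L,j}).\tag{2}$$

Put $R_0=\sum_{j=1}^K\xi^jc_j$ and $R_\ell=p_\ell(\zeta_\ell)$. The verifier accepts exactly when all of the following hold:

- **(V1)** The values $c_1,\dots,c_{K_0}$ pass test $\rho$.
- **(V2)** $p_\ell(0)+p_\ell(1)=R_{\ell-1}$ for $1\le\ell\le\mu$.
- **(V3)** $R_\mu=\Lambda(\zeta)g(0)$ and $g(t_L)=a_L$.

### 3.5 Size and completeness

The seed and all the answers together consist of $O(L)$ field elements. By Lemma 5, the game has $q^{O(L)}$ nodes. It can be built in time $q^{O(L)}$, since $n\le q^L$. It has a leaf for every seed, so $N\ge q$.

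Suppose the graph is 3-colorable. The provers agree on $P_0$ from Lemma 8. Using (R), define $P_{i+1}$ of degree at most $d_{i+1}$ by

$$P_{i+1}\circ\varphi_i=P_i\circ S_i.$$

Then $P_i$ depends only on $H_i$. Let $W$ be the multilinear polynomial that vanishes on unused indices and satisfies $Q_W=P_L$.

The provers answer $a_i=P_i(x_i)$ for $i<L$, then $a_L=W(x_L)$, and $c_j=P_0(z_{0,j})$ for $j\le K_0$. So (V1) holds. By induction on $i$, we have $P_i(z_{i,j})=c_j$ for all $j\le K_i$. Hence $R_0=\sum_\nu\Lambda(\nu)W(\nu)$ by (2).

The closing prover sends $g(t)=W(\zeta+ty_L)$ and $p_\ell=p_\ell^W$, where

$$p_\ell^W(T)=\sum_{\nu\in\{0,1\}^{\mu-\ell}}(\Lambda W)(\zeta_1,\dots,\zeta_{\ell-1},T,\nu).\tag{3}$$

These polynomials have the permitted degrees, use only information already received, and satisfy (V2) and (V3). So $\mathrm{OPT}=1$.

### 3.6 Soundness

Suppose the graph is not 3-colorable, and fix deterministic provers. We use two properties, valid for $0\le i\le L$.

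**(A) The point $x_i$ is uniform and independent of $G_i$.** For $i<L$, the fresh uniform vector $v_i$ occurs in $x_i$ with the nonzero coefficient $\prod_j(s_i-j)$. For $i=L$, the vector $\zeta$ plays the same role.

**(B) We have $a_i=f_i(x_i)$ for a function $f_i$ determined by $H_i$.** The earlier questions to this prover are pairs $(H_j,x_j)$ with $j\le i-2$. Each is determined by $G_{j+1}$, which is a prefix of $H_i$.

**Decoding.** For $i<L$, let $Q_i$ be the first member of $\mathcal L(f_i,e_i)$ that takes the value $a_i$ at $x_i$. Let $W^*$ be the first member of $\mathcal L(f_L,\mu)$ that takes the value $a_L$ at $x_L$, and put $Q_L=Q_{W^*}$. In each case, use the zero polynomial if there is no such member. For every $0\le i\le L$:

$$Q_i\text{ has degree at most }e_i\text{ and is a function of }(H_i,x_i).\tag{4}$$

Let $\mathcal C_i$ be the event that $Q_i(z_{i,j})=c_j$ for all $j\le K_i$.

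**Claim 9.** $\Pr[\text{the verifier accepts and }\mathcal C_L\text{ fails}]\le3\delta$.

*Proof.* Condition on $G_L$. This fixes $f_L$, its list $\mathcal L$, all the points $z_{L,j}$, all the values $c_j$, and every question the closing prover receives before $\xi$.

For each fixed $\xi$, the polynomial $g$ is a function of $(\zeta,y_L)$. By Lemma 7, the event that $g(t_L)=a_L$ and $x_L$ is uncovered has probability at most $2\delta$.

For each $W\in\mathcal L$, consider three further events.

1. $Q_W(z_{L,j})\ne c_j$ for some $j$, but $\sum_j\xi^j(Q_W(z_{L,j})-c_j)=0$. This has probability at most $K/q$.
2. For some $\ell$, we have $p_\ell\ne p^W_\ell$ but $p_\ell(\zeta_\ell)=p^W_\ell(\zeta_\ell)$, where $p^W_\ell$ is defined by (3). Both polynomials have degree at most $\mu+1$ and are determined by $\xi,\zeta_1,\dots,\zeta_{\ell-1}$. So this has probability at most $\mu(\mu+1)/q$.
3. The polynomials $g(t)$ and $W(\zeta+ty_L)$ differ but agree at $t_L$. This has probability at most $\mu/q$.

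By (1), the union of these events over $\mathcal L$ has probability at most $4q^{1/4}\cdot q^{-3/4}\le\delta$.

Suppose the verifier accepts and none of the events above occurs. Then $x_L$ is covered, so $W=W^*$ belongs to $\mathcal L$ and $W(x_L)=g(t_L)$. As event 3 fails, $g(0)=W(\zeta)$. Therefore $R_\mu=(\Lambda W)(\zeta)=p_\mu^W(\zeta_\mu)$.

As event 2 fails, $p_\mu=p_\mu^W$. Check (V2) now gives $R_{\mu-1}=p_{\mu-1}^W(\zeta_{\mu-1})$. Continuing downward yields $R_0=\sum_\nu\Lambda(\nu)W(\nu)$. By (2) and the failure of event 1, $\mathcal C_L$ holds. ∎

**Claim 10.** For $0\le i<L$, $\Pr[\mathcal C_{i+1}\text{ holds and }\mathcal C_i\text{ fails}]\le3\delta$.

*Proof.* Condition on $G_i$ and $x_{i+1}$. By (A), $x_{i+1}$ is independent of $G_{i+1}=(G_i,v_i,y_i,s_i,t_i)$. So $v_i,y_i,s_i,t_i$ remain independent and uniform on their ranges. By (B), $f_i$ and $\mathcal L=\mathcal L(f_i,e_i)$ are fixed.

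Let $F=Q_{i+1}\circ\varphi_i$. By (4), this bivariate polynomial has degree at most $D_ie_{i+1}=e_i$. It is determined by $(v_i,y_i)$ and **does not depend on $(s_i,t_i)$**. Consider two events.

1. $F(s_i,t_i)=f_i(x_i)$ and $x_i$ is uncovered. Fix $s_i$. Then $S_i(s_i,t)=w+ty_i$, where $v_i\mapsto w$ is a bijection of $\mathbb F^{m_i}$. Lemma 7, applied to $g_{w,y_i}(t)=F(s_i,t)$, bounds the probability by $2\delta$.
2. For some $Q\in\mathcal L$, the polynomials $Q\circ S_i$ and $F$ differ but agree at $(s_i,t_i)$. Fix $(v_i,y_i)$. Each difference has degree at most $Ke_i\le q^{1/4}$, and $(s_i,t_i)$ is uniform on at least half of $\mathbb F^2$. So the probability is at most $4q^{1/4}\cdot2q^{-3/4}\le\delta$.

Suppose $\mathcal C_{i+1}$ holds and neither event occurs. The last equation of $\mathcal C_{i+1}$ says that $F(s_i,t_i)=a_i$. So $x_i$ is covered, $Q_i\in\mathcal L$, and $Q_i(S_i(s_i,t_i))=F(s_i,t_i)$. Hence $Q_i\circ S_i=F$. For $j\le K_i$,

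$$Q_i(z_{i,j})=Q_i(S_i(j,0))=F(j,0)=Q_{i+1}(z_{i+1,j})=c_j.$$

Thus $\mathcal C_i$ holds. ∎

If the verifier accepts and $\mathcal C_0$ holds, then $Q_0$ passes test $\rho$ by (V1). By (4), $Q_0$ depends only on $x_0$, which is independent of $\rho$ by (A). Lemma 8 and (1) bound the probability of this event by $(4e_0+2LB)/q\le\delta$. Adding the bounds from Claims 9 and 10,

$$\mathrm{OPT}\le(3L+4)\,\delta\le q^{-\kappa/5}$$

for large $n$. This proves Proposition 4. ∎

### 3.7 Choosing the field

Put $c=\kappa/(10C)$. Since $N\le q^{CL}$,

$$q^{-\kappa/5}\le N^{-2c/L}.\tag{5}$$

The primes below exist by Bertrand's postulate and can be found in time polynomial in $q$.

For (a), take $q\in[B^8,2B^8]$. Since $B^L\le2^Ln$, the reduction runs in time $n^{O(1)}$. Also $\log\log N\ge\log\log q\ge L/2$ for large $n$. So (5) is at most $N^{-c/\log\log N}$, and (a) follows from the NP-completeness of 3-colorability.

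For (b), fix $\varepsilon>0$ and take $q\in[2^r,2^{r+1}]$ with $r=\lceil n^{\varepsilon/2}\rceil$. For large $n$, we have $q\ge B^8$ and $\log\log\log N\ge\log\log r\ge L/2$. So (5) is at most $N^{-c/\log\log\log N}$. A polynomial-time distinguisher would decide 3-colorability in time $q^{O(L)}\le2^{n^\varepsilon}$. Since $\varepsilon$ is arbitrary, this gives NP ⊆ SUBEXP. ∎

## 4. Proof of Theorem 2

We reduce the problem to finding a heavy common chain of two partial orders. For the more general problem of independent sets in a union of two perfect graphs, an $O(\sqrt N)$-approximation is known [CPRS].

When $k=b=1$, the follower's admissible actions at a node of positive weight are those whose child maximizes $h$. These do not depend on the commitment. Delete all other follower actions and their subtrees. Then OPT is the maximum expected leader payoff over pairs of pure strategies.

Let $w(z)$ be $u(z)$ times the product of the chance probabilities on the path to $z$. Call a set of leaves *feasible* if a single pair of pure strategies is consistent with all of them. Then OPT is the maximum of $w(T)=\sum_{z\in T}w(z)$ over feasible sets $T$. Any feasible $T$ yields a commitment of value at least $w(T)$.

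**Two partial orders.** Fix a linear order on all information sets and leaves. For player $p\in\{0,1\}$, assign to leaf $z$ the word $(I_1,a_1,\dots,I_r,a_r,z)$ that lists the player's information sets and actions on the path to $z$. Write $z<_pz'$ if the two words first differ at an odd position and $z$ has the smaller symbol there. This relation is transitive, by the usual argument for lexicographic orders.

Two distinct leaves are incomparable exactly when their words first differ at an action. By perfect recall, this happens exactly when they require different actions at some information set of player $p$. Hence a set is feasible if and only if it is a chain in both $<_0$ and $<_1$.

Define two more partial orders:

$$z\prec z'\iff z<_0z'\text{ and }z<_1z',\qquad z\prec'z'\iff z<_0z'\text{ and }z'<_1z.$$

**The algorithm.** A heaviest or longest chain in a partial order can be found by dynamic programming. Return the heaviest of the following feasible sets, and call its weight $A$.

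1. Take a heaviest $\prec$-chain and a heaviest $\prec'$-chain.
2. While the remaining leaves contain a $<_0$-chain with at least $N^{2/3}$ elements, remove such a chain and take a heaviest $<_1$-chain inside it.

**Analysis.** Let $T^*$ be an optimal feasible set. At most $N^{1/3}$ chains are removed, and each meets $T^*$ in weight at most $A$. The part $T$ of $T^*$ that is never removed is a $<_0$-chain, so $|T|<N^{2/3}$.

We bound $w(T)$ by the weighted Erdős–Szekeres inequality (see [TWY]), whose known proof by square packing is as follows. For $z\in T$, let $a(z)$ and $a'(z)$ be the largest weights of a $\prec$-chain and of a $\prec'$-chain ending at $z$. If $z\prec z'$, then $a(z)\le a(z')-w(z')$, and likewise for $\prec'$ and $a'$. Any two elements of $T$ are comparable in one of these orders. So the squares

$$\big(a(z)-w(z),\,a(z)\big]\times\big(a'(z)-w(z),\,a'(z)\big],\qquad z\in T,$$

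are disjoint subsets of $[0,A]^2$. Thus $\sum_{z\in T}w(z)^2\le A^2$, and Cauchy–Schwarz gives $w(T)\le\sqrt{|T|}\,A\le N^{1/3}A$. Altogether, $\mathrm{OPT}\le2N^{1/3}A$. ∎

## 5. Proof of Theorem 3

Parts (a) and (b) follow the pattern of the bounds for Bayesian Stackelberg games in [LCM]: reduce from independent set, and optimize for one outcome at a time.

### 5.1 The algorithm: part (b)

Represent the commitment by its sequence-form realization plan $x$, which ranges over a polytope of polynomial description [vS]. The product $x[s]$ of the leader's probabilities on the path to a node $s$ is a coordinate of $x$. Let $\pi(s)$ be the corresponding product for chance, and write $sa$ for the child of $s$ under action $a$.

Every score is linear in $x$:

- If $k=1$, the score of $a$ at $I$ is $\sum_{s\in I}\pi(s)x[s]h(sa)$.
- If $(k,b)=(2,1)$ and $sa$ is a leader node, the score is $\pi(s)\sum_{a'}x[saa']h(saa')$.
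- If $(k,b)=(2,1)$ and $sa$ is any other node, the score is a constant times $x[s]$.

For a leaf $z$, let $X_z$ be the polytope of plans under which every follower action on the path to $z$ has maximum score. For favorable ties, put $X_z^\circ=X_z$. For static ties, let $X_z^\circ\subseteq X_z$ also require strict inequality against every action of higher priority.

A plan can lead to $z$ with positive probability only if it lies in $X_z^\circ$. Conversely, any $x\in X_z^\circ$ has value at least $u(z)\pi(z)x[z]$. In particular,

$$\mathrm{OPT}\le\sum_{z:\,X_z^\circ\ne\varnothing}u(z)\pi(z)\max_{x\in X_z}x[z].$$

A linear program that maximizes a common slack in the strict inequalities finds a point of $X_z^\circ$ whenever one exists. Average this point with a maximizer of $x[z]$ over $X_z$. The result lies in $X_z^\circ$, and its value is at least half the corresponding summand. The best of these plans is a $2N$-approximation. ∎

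### 5.2 Gadgets

In the remaining constructions, the leader moves at most once on any path. His information sets may contain nodes at different depths. We write $J$ for one of them and $p$ for the distribution he commits to there. Unspecified values of $h$ and $u$ are 0.

A *wire* is a path of $k$ chance nodes, each with one outgoing edge. It hides everything after it from earlier follower decisions.

A *fork* for action $a$ of $J$ starts with a chance move and has a parameter $\lambda\in(0,1)$.

- With probability $1-\lambda$, play passes through one dummy chance node to a follower node $s$.
- With probability $\lambda$, play *leaks* to a node of $J$. There, action $a$ leads to a follower node $s'$, and all other actions end the game.

The nodes $s,s'$ form an information set. They have the same depth and the same follower history, and their weights are proportional to $1-\lambda$ and $\lambda p(a)$.

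We build two kinds of gates. Play passes to the next gate through the gate's wire. We state scores after dividing by the weight of the gate's first node, which is always positive.

**Threshold gate $(J,A,\theta,e)$.** Here $A$ is a set of actions of $J$. The follower chooses between *go*, with score $\theta$, and *exit*, with score $p(A)$. Unless play leaks, *go* passes the gate and *exit* ends the game with leader payoff $e$.

- *For $k\ge2$, with singleton information sets.* The action *go* leads to a wire with $h=\theta$. The action *exit* leads to a node of $J$. Its child under $a$ is a leaf with $h=\mathbf 1[a\in A]$ and $u=e$.
- *For $b\ge2$ and $A=\{a\}$.* Use a fork. At $s$, *go* leads to a wire with $h=\theta/(1-\lambda)$, and *exit* leads to a leaf with $u=e$. At $s'$, both actions lead to leaves, and the *exit* leaf has $h=1/\lambda$.

So threshold gates with $|A|=1$ exist whenever $(k,b)\ne(1,1)$.

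**Split gate $(J,a,\theta_1,\theta_2)$,** where $0<\theta_1<\theta_2<1$. The follower first chooses *exit*, which leads to a leaf with $h=u=0$, or *go*. After *go* she immediately chooses *low*, *high* or *continue*. We arrange that these three options are evaluated as follows.

| | *low* | *high* | *continue* |
|---|---|---|---|
| From the first decision | $\theta_1-p(a)$ | $p(a)-\theta_2$ | $-1$ |
| From the second decision | $\theta_1-p(a)$ | $p(a)-\theta_2$ | $+1$ |

At the second decision, *continue* is always strictly best. So she exits if $p(a)\in(\theta_1,\theta_2)$. If $p(a)\notin[\theta_1,\theta_2]$, she passes the gate unless play leaks.

- *For $k\ge3$, with singleton information sets.* The actions *low* and *high* lead to nodes of $J$. Their children under $a'$ are leaves with $h=\theta_1-\mathbf 1[a'=a]$ and $h=\mathbf 1[a'=a]-\theta_2$, respectively. The action *continue* leads to a wire whose last node has $h=1$ and whose other nodes have $h=-1$. The first decision sees node $k-1$ of this wire, and the second sees node $k$.
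- *For $k\ge2$ and $b\ge2$.* Use a fork, and let the *go*-children of $s$ and $s'$ form an information set. Below $s$, *low* and *high* lead to leaves with $h=\theta_1/(1-\lambda)$ and $h=-\theta_2/(1-\lambda)$, and *continue* leads to the wire just described with its values divided by $1-\lambda$. Below $s'$, the three actions lead to leaves with $h=-1/\lambda$, $1/\lambda$ and $0$, respectively.

In a game with $g$ gates, take $\lambda=1/(2g)$. The total probability of leaking is then at most $1/2$.

### 5.3 Part (a)

Zuckerman [Zuc] proved that, for every $\varepsilon'>0$, it is NP-hard to approximate the independence number $\alpha$ of an $n$-vertex graph within $n^{1-\varepsilon'}$. Fix $\varepsilon\in(0,1)$ and let $t=\lceil3/\varepsilon\rceil$.

For each vertex $v$, the leader has an information set $J_v$ with actions $\{0,1\}$. Let $p_v$ be the probability of action 1. Chance picks a uniform $t$-tuple of vertices. If the tuple contains two adjacent vertices, the game ends with payoff 0. Otherwise, play enters a chain of at most $n$ threshold gates:

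- $(J_v,\{0\},1/3,0)$ for each vertex $v$ in the tuple;
- $(J_v,\{1\},1/3,0)$ for each vertex $v$ adjacent to a member of the tuple.

The chain ends in a leaf with payoff 1.

A chain can be passed only if its tuple lies in the set

$$\{v:\ p_v\ge2/3,\text{ and }p_{v'}\le1/3\text{ for all neighbors }v'\text{ of }v\},$$

which is independent. Conversely, let the leader commit to the indicator of a maximum independent set. Then *go* is strictly best throughout the chain of every tuple inside that set. So under every tie-breaking rule,

$$\tfrac12(\alpha/n)^t\le\mathrm{OPT}\le(\alpha/n)^t.$$

Since $N=O(n^{t+1})$, an $N^{1-\varepsilon}$-approximation would estimate $\alpha$ within $O(n^{(1+1/t)(1-\varepsilon)})$. This is at most $n^{1-\varepsilon/2}$ for large $n$. ∎

### 5.4 Part (c)

**Case 1: $k\ge3$, or $k\ge2$ and $b\ge2$, with any tie-breaking rule.** We reduce from deciding whether an $n$-vertex graph has an independent set of size $r\ge2$. Put $\eta=1/(4n)$. The leader has one information set $J$, whose actions are the vertices. The game is a single chain, ending in payoff 1, that consists of:

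- a threshold gate $(J,A,(1+\eta)/r,0)$ for each $A$ that is a single vertex or an edge;
- a split gate $(J,v,\eta/r,(1-\eta)/r)$ for each vertex $v$.

The uniform distribution on an independent set of size $r$ passes every gate without ties. If such a set exists, then $\mathrm{OPT}\ge1/2$.

Conversely, suppose $p$ has positive value, and let $U=\{v:p(v)\ge(1-\eta)/r\}$. The edge gates force $U$ to be independent, since $2(1-\eta)>1+\eta$. The split gates force $p(v)\le\eta/r$ outside $U$. The single-vertex gates then give

$$1=\sum_vp(v)\le\frac{|U|(1+\eta)+(n-|U|)\eta}{r}=\frac{|U|+1/4}{r}.$$

Hence $|U|\ge r$.

**Case 2: adversarial ties and $(k,b)\ne(1,1)$.** We reduce from 3SAT. The leader has a true/false information set $J_v$ for each variable $v$. At the root, the follower chooses a clause. Each choice leads into a wire with $h=0$, so all choices tie. The wire is followed by a chain of three gates $(J_v,\{a\},2/3,1)$, one for each literal, where $a$ is the value of $v$ that satisfies the literal. The chain ends in payoff 0.

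If the leader commits to a satisfying assignment, then in every clause the follower exits at the first true literal, unless play leaks. So $\mathrm{OPT}\ge1/2$.

If the formula is unsatisfiable, round any commitment to an assignment by taking a most likely value of each variable. Some clause is falsified, and each of its literals has probability at most $1/2$. In that clause's chain, *go* is strictly best at every gate, so the leader receives 0. The adversarial follower can choose this clause, so $\mathrm{OPT}=0$.

These two cases cover everything outside part (b). ∎

## 6. What remains open

For $k=b=1$ with favorable ties, the best polynomial-time ratio lies between $N^{\Omega(1/\log\log N)}$ and $2N^{1/3}$, assuming P ≠ NP. We do not prove hardness for a fixed power of $N$. By Lemma 5, that would follow from the two-query sliding scale conjecture (see [DHK]), and a multi-round protocol with the same parameters would suffice.
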